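# A short proof of weak wedge-commutativity for integrable models with bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadamuro and Tanimoto constructed fields for scalar factorizing S-matrices with poles in the physical strip, and proved that fields in opposite wedges commute weakly. We give a simpler proof. One Fock space identity replaces their term-by-term computation of commutators and reduces the theorem to a scalar integral in one variable. The proof works on the whole intersection of the two domains, with no additional assumption on the S-matrix or the test functions.

## 1. Introduction

For a scalar two-particle S-matrix without poles in the physical strip, Lechner [L] constructed fields $\phi(f),\phi'(g)$ that commute when $f$ and $g$ are supported in opposite wedges. For S-matrices with bound-state poles, such as that of the Bullough–Dodd model, Cadamuro and Tanimoto [CT1] added a bound-state operator to each field. Their main theorem says that the resulting fields $\widetilde\phi(f),\widetilde\phi'(g)$ commute weakly.

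**Known proofs.** I know of two proofs for these S-matrices. Other S-matrices are treated in [CT2, CT3].

* The original proof [CT1, Theorem 3.4] writes each bound-state operator on the $n$-particle space as a sum of $n$ terms with complex-shifted $S$-factors. It then treats five groups of commutators separately. The last group gives two double sums, which are sorted by a case analysis of pairs of transpositions. The vectors must lie in both domains and satisfy two further analyticity conditions. The authors conjecture that the whole intersection of the domains can be used.
* Tanimoto [T, Proposition 3.2] obtains the whole intersection, even for certain extensions of the bound-state operators. He follows the same computation and adds an argument in several complex variables. He assumes that the wave functions of $f$ and $g$ are squares, and that $S$ has finitely many zeros in the physical strip and is bounded in a strip around $\mathbb R$. This excludes, for example, a factor $e^{i\sinh\zeta}$ in $S$, which [CT1] allows.

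**What is new.** We treat the creation, annihilation and bound-state parts of each field together, as one symmetric operator on $\mathbb C\oplus L^2(\mathbb R)$. By polarization, it suffices to show that $\langle\widetilde\phi'(g)\Psi,\widetilde\phi(f)\Psi\rangle$ is real.

1. Splitting off the last term of one sum writes this number as a real number plus a single contraction (§3). There are no cases, and $S$ appears only at real arguments.
2. For fixed spectator rapidities, the contraction is a scalar integral over $\mathbb R$. Cauchy's theorem writes its imaginary part as a difference that vanishes when the spectators are integrated out (§4).

A short one-variable argument (§5) removes the need for the extra conditions of [CT1]. Section 6, which is not needed for the main theorem, shows that the same proof covers all closed symmetric extensions of the one-particle bound-state operators. It therefore also gives [T, Proposition 3.2]. Strong commutativity is not addressed.

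**Credit.** The cancellation of residues by the bound-state operators, and the role of the zeros forced by $S(0)=-1$, are ideas of [CT1], developed further in [T]. The notation and the identity in §3 are $S$-symmetric versions of Guichardet's notation and of the quantum Itô product formula [G, HP, AL]. No result of these papers is used in the proof.

## 2. Setting and statement

Put $\kappa=i\pi/3$. For a function $E$ on a horizontal strip, write
$$E_k(x)=E(x+k\kappa),\qquad x\in\mathbb R,$$
using boundary values on the boundary lines. Unlabelled integrals are over $\mathbb R$. Inner products are antilinear in the first argument.

### Hardy spaces

A holomorphic function on a strip is of class $H^2$ if its $L^2$-norms on horizontal lines are bounded. It has boundary values, in $L^2$ and almost everywhere, and is determined by either of them. Let $H_-,H_+\subset L^2(\mathbb R)$ be the $H^2$-spaces of the strips $-\pi/3<\operatorname{Im}\zeta<0$ and $0<\operatorname{Im}\zeta<\pi/3$. The shifts $\xi\mapsto\xi_{\mp1}$ are self-adjoint on $H_\mp$, because the Fourier transform turns them into multiplication by real exponentials [SW, Ch. III].

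We use two classical theorems in the following forms.

* **Cauchy.** A product of two $H^2$-functions has the same integral over both boundary lines. Suppose it is multiplied by a meromorphic function with finitely many poles in the open strip, bounded outside small discs around them. Then the lower integral minus the upper one is $2\pi i$ times the sum of the residues.
* **Morera.** Holomorphic functions on the two sides of a real interval, with the same boundary values in $L^2_{\rm loc}$, continue each other.

Since $\overline{\xi(x)}$ continues as $\overline{\xi(\bar\zeta)}$, *moving a contour up by $\kappa$ lowers the subscripts under a complex conjugation by one and raises all the others by one.*

### The S-matrix

The assumptions are those of [CT1, §3.1]. The function $S$ is meromorphic in the physical strip $0<\operatorname{Im}\zeta<\pi$. It has simple poles at $\kappa$ and $2\kappa$, and is bounded outside neighbourhoods of them. For real $x$,
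$$\overline{S(x)}=S(x)^{-1}=S(-x)=S(x+i\pi).$$
Moreover,
$$S_1=S_0S_2,\qquad S(0)=-1,\qquad \operatorname*{Res}_{\zeta=2\kappa}S(\zeta)=\frac{ic^2}{2\pi}\quad\text{with }c>0.$$
The bootstrap equation $S_0=S_1/S_2$ continues $S$ meromorphically across $\mathbb R$. Since $|S_0|=1$, the continuation is holomorphic and nonzero near each real point.

### Test functions

Let $f,g$ be real Schwartz functions on $\mathbb R^2$, supported in the left wedge $z^1<-|z^0|$ and the right wedge $z^1>|z^0|$, respectively. With $p(x)=m(\cosh x,\sinh x)$, $m>0$, and the Minkowski product, put
$$f^\pm(x)=\frac1{2\pi}\int_{\mathbb R^2} f(z)e^{\pm ip(x)\cdot z}\,d^2z,$$
and likewise for $g$.

By the support conditions, $f^+$ and $g^-$ extend to bounded holomorphic functions $F$ and $G$ on the physical strip. The same bound for $(\partial_0\pm\partial_1)f$ shows that $e^{\mp\zeta}F(\zeta)$ is bounded. So $F$ is of class $H^2$, and likewise $G$.

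Each of $E=S,F,G$ satisfies the reflection law
$$\overline{E(\zeta)}=E(\bar\zeta+i\pi),\qquad\text{in particular}\qquad\overline{E_k}=E_{3-k},\tag{1}$$
because it does so for real $\zeta$. Note that $f^+=F_0$ and $g^+=G_3$.

### The fields

The one-particle bound-state operators of [CT1] are
$$\chi\xi=cF_1\xi_{-1}\quad(\xi\in H_-),\qquad \chi'\xi=cG_2\xi_1\quad(\xi\in H_+).$$
They are symmetric. Indeed, Cauchy's theorem and (1) give
$$\langle\eta,\chi\xi\rangle=c\int F_1\xi_{-1}\overline{\eta_0}=c\int F_2\xi_0\overline{\eta_{-1}}=\langle\chi\eta,\xi\rangle,$$
and the same argument applies to $\chi'$.

The permutation group acts unitarily on $L^2(\mathbb R^n)$. An adjacent transposition sends $\Psi$ to
$$S(\theta_{j+1}-\theta_j)\,\Psi(\dots,\theta_{j+1},\theta_j,\dots).$$
The group average $P$ projects onto the invariant functions, which are called *$S$-symmetric*. The Fock space $\mathcal H$ is the direct sum of these subspaces over $n\ge0$.

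The fields $A=\widetilde\phi(f)$ and $B=\widetilde\phi'(g)$ are
$$
\begin{aligned}
(A\Psi)^{(n)}&=\sqrt{n+1}\int\overline{f^+(x)}\,\Psi^{(n+1)}(x,\cdot)\,dx+\sqrt n\,P(f^+\otimes\Psi^{(n-1)})+nP(\chi\otimes1)\Psi^{(n)},\\
(B\Psi)^{(n)}&=\sqrt{n+1}\int\overline{g^+(x)}\,\Psi^{(n+1)}(\cdot,x)\,dx+\sqrt n\,P(\Psi^{(n-1)}\otimes g^+)+nP(1\otimes\chi')\Psi^{(n)}.
\end{aligned}\tag{2}
$$
The domain of $A$ consists of the vectors with finitely many nonzero components such that each $\Psi^{(n)}$, $n\geq1$, is an $L^2(\mathbb R^{n-1})$-valued $H_-$-function of its first variable. The domain of $B$ is defined in the same way, with $H_+$ and the last variable.

**Theorem.** *For all $\Phi,\Psi\in\operatorname{Dom}A\cap\operatorname{Dom}B$,*
$$\langle A\Phi,B\Psi\rangle=\langle B\Phi,A\Psi\rangle .$$

Theorem 3.4 of [CT1] is this identity on a subspace of the intersection.

By polarization, it suffices to fix $\Psi\in\operatorname{Dom}A\cap\operatorname{Dom}B$ and prove that $\langle B\Psi,A\Psi\rangle$ is real.

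## 3. Reduction to one contraction

Let $\Gamma=\bigsqcup_{n\ge0}\mathbb R^n$ be the set of words $w=\theta_1\dots\theta_n$ with real letters. Give $\mathbb R^n$ the measure $dw=d^n\theta/n!$, so the empty word $\emptyset$ has mass one. Juxtaposition denotes concatenation, and $w\setminus k$ is $w$ with its $k$-th letter deleted. Put
$$T^w(\zeta)=\prod_{j=1}^nS(\zeta-\theta_j).$$

Embed $\mathcal H$ isometrically in $L^2(\Gamma)$ by $\Psi(w)=\sqrt{n!}\,\Psi^{(n)}(\theta_1,\dots,\theta_n)$. For real $x$, set
$$\ell(x)=\Psi(xw),\qquad r(x)=\Psi(wx),$$
suppressing the dependence on $w$. By Plancherel and Fubini, the domain conditions say that $\ell\in H_-$ and $r\in H_+$ for almost every $w$, and that
$$\int_\Gamma\big(\|\ell_{-1}\|^2+\|r_1\|^2\big)\,dw<\infty.\tag{3}$$

Let $X=\{\emptyset\}\cup\mathbb R$ be the set of words of length at most one. On $L^2(X)=\mathbb C\oplus L^2(\mathbb R)$, consider the symmetric operators
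$$a=\begin{pmatrix}0&\langle f^+|\\ |f^+\rangle&\chi\end{pmatrix},\qquad b=\begin{pmatrix}0&\langle g^+|\\ |g^+\rangle&\chi'\end{pmatrix}.$$
For $x,y\in X$, define
$$\alpha(x,w)=a_x\Psi(xw),\qquad\beta(w,y)=b_y\Psi(wy),$$
where the subscript names the variable acted on. Both functions are square integrable, are $S$-symmetric in $w$, and vanish for long $w$.

For any function $\gamma(x,w)$ with these three properties, define
$$(I\gamma)(w)=\gamma(\emptyset,w)+\sum_{k=1}^n\Big(\prod_{j<k}S(\theta_k-\theta_j)\Big)\gamma(\theta_k,w\setminus k).\tag{4}$$
The sum is $nP$ applied to $\gamma(\theta_1,\theta_2\dots\theta_n)$, because the $(n-1)!$ permutations that bring $\theta_k$ to the front contribute equally. Hence $I\gamma\in\mathcal H$, and the first line of (2) reads $A\Psi=I\alpha$. For $\Phi\in\mathcal H$ we have $P\Phi=\Phi$, so (4) and the second line of (2) give
$$\langle\Phi,I\gamma\rangle=\int_\Gamma\!\int_X\overline{\Phi(xw)}\,\gamma(x,w)\,dx\,dw,\qquad
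\langle B\Psi,\Phi\rangle=\int_\Gamma\!\int_X\overline{\beta(w,y)}\,\Phi(wy)\,dy\,dw.\tag{5}$$

Now evaluate (4) at the word $wy$ and split off the last term of the sum. With $\alpha^y(x,w)=\alpha(x,wy)$, this gives
$$(A\Psi)(wy)=(I\alpha^y)(w)+T^w(y)\,\alpha(y,w),$$
where the second term is absent if $y=\emptyset$. Insert this into the second formula of (5), and then use the first formula with $\Phi=\beta(\cdot,y)$. We obtain
$$\langle B\Psi,A\Psi\rangle=\int_\Gamma\!\int_{X^2}\overline{b_y\Psi(xwy)}\;a_x\Psi(xwy)\,dx\,dy\,dw+\int_\Gamma C(w)\,dw,\tag{6}$$
with the contraction
$$C(w)=\int_{\mathbb R}T^w(x)\,\alpha(x,w)\,\overline{\beta(w,x)}\,dx.$$
All integrands are products of two square integrable functions, so Fubini's theorem applies.

In the first term of (6), two symmetric operators act on different variables. That term is real by the following general fact, applied for almost every $w$ to $h(x,y)=\Psi(xwy)$.

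**Lemma 1.** *Let $a,b$ be symmetric operators on $L^2(X)$. Let $h\in L^2(X^2)$ be such that $a_xh$ and $b_yh$ are defined on almost every slice and belong to $L^2(X^2)$. Then $\langle b_yh,a_xh\rangle$ is real.*

*Proof.* We may assume that $a$ and $b$ are closed. Take a Schmidt decomposition $h=\sum_js_j\,e_j\otimes e_j'$ with $s_j>0$. Since $a$ is closed, it commutes with integration in $y$ against any $L^2$-function. Applying this to an orthonormal basis containing the $e_j'$ gives $e_j\in\operatorname{Dom}a$ and $a_xh=\sum_js_j\,ae_j\otimes e_j'$. Likewise $b_yh=\sum_js_j\,e_j\otimes be_j'$. Thus
$$\langle b_yh,a_xh\rangle=\lim_{N\to\infty}\sum_{j,k\le N}s_js_k\langle e_j,ae_k\rangle\langle be_j',e_k'\rangle .$$
Exchanging $j$ and $k$ conjugates the summand, so each sum is real. ∎

## 4. The contraction has real integral

It remains to show that $\int_\Gamma\operatorname{Im}C(w)\,dw=0$. Discarding a null set, fix a word $w$ with distinct letters, and write $T=T^w$ and $\psi=\Psi(w)$.

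By $S$-symmetry, $r=T_0\ell$. By the bootstrap equation, $T_1=T_0T_2$. Hence
$$u:=T_1\ell=T_2r.$$
The first expression continues $u$ downwards, and the second continues it upwards. The only possible obstruction is the poles of $T_1$ and $T_2$ at the letters of $w$.

**Lemma 2.** *For almost every $w$, we have $u\in H_-\cap H_+$, with $u_{-1}=T_0\ell_{-1}$ and $u_1=T_3r_1$.*

In [CT1], this regularity of $u$ near the real axis is part of the hypothesis. We prove it in §5.

Multiplying out and using (1), we find
$$
\begin{aligned}
C(w)&=\int T_0\,\big(F_0\psi+cF_1\ell_{-1}\big)\,\overline{\big(G_3\psi+cG_2r_1\big)}\\
&=|\psi|^2\int F_0G_0T_0+c\,\bar\psi\int F_1G_0u_{-1}+c\,\psi\,\overline{\int F_3G_2u_1}+c^2\int F_1G_1u_{-1}\overline{r_1}.
\end{aligned}
$$
Cauchy's theorem gives
$$\int F_1G_0u_{-1}=\int F_2G_1u=\int F_3G_2u_1,\qquad \int F_1G_1u_{-1}\overline{r_1}=\int F_2G_2u\bar r.\tag{7}$$
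So the two middle terms of $C(w)$ are complex conjugates. Put $M^w=FGT^w$ and
$$q(x,w)=c^2\,|\Psi(wx)|^2\,\operatorname{Im}M^w(x+2\kappa).$$
Since $u\bar r=T_2|r|^2$, we have shown that
$$\operatorname{Im}C(w)=|\Psi(w)|^2\operatorname{Im}\int M^w(x)\,dx+\int q(x,w)\,dx.\tag{8}$$

The poles of $M^w$ in the physical strip lie at the points $\theta_k+2\kappa$ and $\theta_k+\kappa$. The residue at $\theta_k+2\kappa$ is
$$\rho_k=\frac{ic^2}{2\pi}\,M^{w\setminus k}(\theta_k+2\kappa).$$
The function $M^w$ obeys the reflection law (1). Hence its residue at the mirror point $\theta_k+\kappa$ is $\overline{\rho_k}$, and its two boundary integrals are complex conjugates. The residue theorem therefore gives
$$\operatorname{Im}\int M^w(x)\,dx=2\pi\sum_k\operatorname{Re}\rho_k=-c^2\sum_k\operatorname{Im}M^{w\setminus k}(\theta_k+2\kappa).$$
Since $|\Psi|$ is invariant under permutations of the letters, (8) becomes
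$$\boxed{\ \operatorname{Im}C(w)=\int q(x,w)\,dx-\sum_{k=1}^nq(\theta_k,w\setminus k).\ }\tag{9}$$

The function $q$ is integrable on $\mathbb R\times\Gamma$. Indeed, $|q|\le c^2\|FG\|_\infty|u|\,|r|$, and Cauchy's theorem gives
$$\|u\|^2=\int u_{-1}\overline{u_1}\le\|\ell_{-1}\|\,\|r_1\|,\tag{10}$$
which is integrable in $w$ by (3).

Now integrate (9) over $\Gamma$. On words of length $n$, the $n$ terms of the sum have equal integrals. Since $n/n!=1/(n-1)!$, together they cancel the integral of the first term over words of length $n-1$. Thus $\int_\Gamma\operatorname{Im}C(w)\,dw=0$, as required.

## 5. Proof of Lemma 2

The function $\ell$ is holomorphic below the real axis, and $r/T$ is holomorphic just above it. Their boundary values agree. By Morera's theorem, $\ell$ and $r=T\ell$ are holomorphic near every real point.

Consider $T(\zeta+\kappa)\ell(\zeta)$ on the lower strip and $T(\zeta+2\kappa)r(\zeta)$ on the upper strip. The $T$-factors have at most simple poles at the letters $\theta_j$, and are bounded on these strips outside small discs around the letters. Both products are therefore of class $H^2$, with the stated boundary values, once we know that
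$$\ell(\theta_j)=0\qquad\text{for all }j\text{ and almost every }w.$$

Permuting the letters of $w$ multiplies $\ell$ by a constant phase, so it suffices to treat $j=1$. Write $w=tw'$. Formally, the claim follows by setting $x=t$ in
$$\Psi(txw')=S(x-t)\Psi(xtw').$$
This relation holds only almost everywhere, so we average near the diagonal instead.

The bounded function $\Theta=\Psi/(1+|\Psi|)$ satisfies the same relation. For $\varphi\in C_c(\mathbb R^n)$, exchanging the names of $x$ and $t$ gives
$$\frac1{2\varepsilon}\int_{|x-t|<\varepsilon}\Theta(xtw')\,\big[\varphi(t,w')-S(x-t)\varphi(x,w')\big]\,dx\,dt\,dw'=0.$$
Integrate first in $x$ and let $\varepsilon\to0$. For almost every $w$, the function $\ell$ is continuous at $t$. Dominated convergence and $S(0)=-1$ give
$$2\int_{\mathbb R^n}\frac{\ell(t)}{1+|\ell(t)|}\,\varphi(t,w')\,dt\,dw'=0,$$
where $\ell$ is the function belonging to $w=tw'$. Since $\varphi$ is arbitrary, $\ell(t)=0$ for almost every $w$.

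This proves Lemma 2 and completes the proof of the Theorem. ∎

## 6. Complement: symmetric extensions

**Proposition.** *Let $F,G$ be any bounded $H^2$-functions on the physical strip satisfying (1), and put $f^+=F_0$ and $g^+=G_3$. In (2), replace $\chi,\chi'$ by any closed symmetric extensions $\hat\chi,\hat\chi'$. Define $A$ and $B$ on the finite-particle vectors whose components lie in the domains of the closed operators $\hat\chi\otimes1$ and $1\otimes\hat\chi'$, respectively. Then the Theorem still holds.*

*Proof.* If $F=0$ or $G=0$, one of the fields vanishes, so assume otherwise. Section 3 used only the symmetry of the one-particle operators. It is unchanged, except that (3) now concerns $\hat\chi\ell$ and $\hat\chi'r$.

Each of $\chi,\chi'$ is a bounded multiplication operator times a self-adjoint shift. The inclusions $\hat\chi\subset\chi^*$ and $\hat\chi'\subset(\chi')^*$ therefore give
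$$F_2\ell\in H_-,\quad\hat\chi\ell=c(F_2\ell)_{-1},\qquad G_1r\in H_+,\quad\hat\chi'r=c(G_1r)_1.$$
So $\ell$ and $r$ are meromorphic in their strips, and the formulas $\hat\chi\ell=cF_1\ell_{-1}$ and $\hat\chi'r=cG_2r_1$ remain valid.

For almost every $w$, no letter is a zero of $F_2G_1$. The argument of §5 then applies near each letter, and gives $F_2u\in H_-$ and $G_1u\in H_+$. This justifies the three contour shifts in (7), whose integrands factor as
$$G_1\cdot(F_2u),\qquad F_2\cdot(G_1u),\qquad(F_2u)\cdot\overline{G_1r}.$$

Finally, apply the argument of (10) to $v=F_2G_1u\in H_-\cap H_+$. It gives
$$c^2\|v\|^2\le\|F\|_\infty\|G\|_\infty\|\hat\chi\ell\|\,\|\hat\chi'r\|.$$
Since $|q|\le c^2|v|\,|r|$, the function $q$ is again integrable, and the rest of §4 is unchanged. ∎
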